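\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\W}{\mathcal W}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title[Sharp conditions for Hamiltonian dynamics with collisions]{Sharp conditions for the exponential ergodicity of Hamiltonian dynamics with state-dependent and non-local collisions}
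\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hamiltonian dynamics with friction $\gamma\ge0$ whose velocity is resampled from a law $\varphi$ at a state-dependent rate $J$. Bao and Wang proved exponential ergodicity in a Wasserstein-type distance under a Lyapunov condition, for nearly quadratic potentials and large friction. We show that the Lyapunov condition gives exponential ergodicity in weighted total variation without these restrictions, and we then replace it by sharp explicit conditions. Let $J$ be measurable with values in $[\lambda_1,\lambda_2]$. For potentials growing like $|x|^p$, $p>1$, we find a moment condition on $\varphi$ that is necessary and sufficient. At linear growth there is an explicit critical slope $a_*$. If $\gamma>0$ and $\varphi$ is radial and sub-Gaussian, every $C^2$ potential whose radial slope at infinity exceeds $a_*$ gives exponential ergodicity for all such $J$. This fails at the slope $a_*$, and it fails without friction. Below $a_*$, a suitable rate sends the particle to infinity.
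\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A piecewise deterministic Markov process (PDMP), in the sense of Davis \cite{Davis}, follows a flow that is interrupted by random jumps. This paper concerns the PDMP $Z_t=(X_t,V_t)$ on $\R^{2d}$ with generator
\begin{equation}\label{gen}
\mathscr Lf(x,v)=\ip{v}{\nabla_xf}-\ip{\gamma v+\nabla U(x)}{\nabla_vf}
+J(x,v)\int_{\R^d}\big(f(x,u)-f(x,v)\big)\,\varphi(\dd u).
\end{equation}
It describes a particle in a potential $U$, with friction $\gamma$, which undergoes collisions at rate $J$ and leaves each of them with a new velocity of law $\varphi$. For $\gamma=0$, constant $J$ and Gaussian $\varphi$, this is randomized Hamiltonian Monte Carlo \cite{BS}, and the forward equation is the linear relaxation Boltzmann equation. In general no formula for an invariant measure is available.

Bao and Wang \cite[Theorem 1.1]{BW} proved exponential ergodicity for \eqref{gen} in a Wasserstein-type distance. They assume that $J$ is Lipschitz and lies between two positive constants, that $\varphi$ has a radial density satisfying overlap estimates, and that there is a Lyapunov function obeying two further integral bounds. They also impose an inequality $\beta\ge4K_{\beta,U}$, which amounts to
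\begin{equation}\label{pinch}
\tfrac34\beta\,\mathrm{Id}\le\nabla^2U\le\tfrac54\beta\,\mathrm{Id}\quad\text{on }\R^d,\qquad\text{for some }\beta\in(0,\gamma^2/4].
\end{equation}
Our aim is to determine what is really needed from $U$, $\varphi$ and $\gamma$.

\subsection{Main results}
The following two assumptions are in force throughout.
\begin{itemize}
\item[$(\mathbf H)$] \emph{$\gamma\ge0$, the function $J>0$ is Borel measurable, and $U\in C^2(\R^d)$ is bounded below. We add a constant so that $U\ge1$.}
\item[$(\mathbf A)$] \emph{$\varphi$ is a probability measure, and $0$ is an interior point of the convex hull of $\supp\varphi$.}
\end{itemize}
We call $\varphi$ radial if it is invariant under orthogonal maps. Every radial $\varphi\ne\delta_0$ satisfies $(\mathbf A)$, and so do many measures with finite support.

Let $(P_t)_{t\ge0}$ be the transition semigroup and let $H(x,v)=U(x)+|v|^2/2$. For a locally bounded measurable $\W\ge1$ and a signed measure $\sigma$, put $\|\sigma\|_\W=\int\W\,\dd|\sigma|$. The process is \emph{$\W$-exponentially ergodic} if it has a unique invariant probability measure $\mu$, if $\mu(\W)<\infty$, and if there are $C,\lambda^*>0$ such that
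\begin{equation}\label{erg}
\|\nu P_t-\mu\|_\W\le C\e^{-\lambda^*t}\nu(\W)\qquad\text{for all }t\ge0\text{ and all initial laws }\nu.
\end{equation}
It is \emph{exponentially ergodic} if this holds for some $\W$. Our negative results concern a weaker property. The process is \emph{weakly exponentially ergodic} if there is a probability measure $\mu$ such that $\nu P_tf\to\mu(f)$ exponentially fast for every compactly supported initial law $\nu$ and every compactly supported Lipschitz $f$. Here the rate may depend on $\nu$ and $f$.

\begin{theorem}\label{thm1}
Suppose that $J$ and $1/J$ are locally bounded, and that
\begin{itemize}
\item[$(\mathbf B)$] there are $c_0,C_0>0$ and a $C^1$ function $\W\ge1$, tending to infinity at infinity, such that $\mathscr L\W\le-c_0\W+C_0$.
\end{itemize}
Then the process is non-explosive and $\W$-exponentially ergodic.
\end{theorem}

The distance $W_\Phi$ in \cite{BW} is the transport cost for $\Phi(z,z')=((|x-x'|+|v-v'|)\wedge1)(\W(z)+\W(z'))$. A maximal coupling shows that $W_\Phi(\nu_1,\nu_2)\le\|\nu_1-\nu_2\|_\W$. Thus Theorem \ref{thm1} contains \cite[Theorem 1.1]{BW}.

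The next two theorems do not assume a Lyapunov function. Fix $0<\lambda_1\le\lambda_2<\infty$, and let $\J$ be the set of Borel functions $J:\R^{2d}\to[\lambda_1,\lambda_2]$. For $p\ge1$, consider the growth condition
\begin{itemize}
\item[$(\mathbf U_p)$] \emph{there are $c,C>0$ such that $\ip{x}{\nabla U(x)}\ge c|x|^p$ and $|\nabla U(x)|\le C|x|^{p-1}$ for large $|x|$,}
\end{itemize}
and set
\begin{equation}\label{psi}
\psi(r)=\begin{cases}
\log(1+r^2),&p\ge2,\\
r^{2-p},&1\le p<2,\ \gamma>0,\\
r^{2(2-p)/p},&1\le p<2,\ \gamma=0.
\end{cases}
\end{equation}

\begin{theorem}\label{thm2}
Assume $(\mathbf U_p)$ with $p>1$, and let $J\in\J$. The following are equivalent:
\begin{itemize}
\item[(a)] the process is exponentially ergodic;
\item[(b)] the process is weakly exponentially ergodic;
\item[(c)] $\int\e^{\delta\psi(|u|)}\varphi(\dd u)<\infty$ for some $\delta>0$.
\end{itemize}
If $p\ge2$, then \eqref{erg} holds with $\W=H^\delta$ for every $\delta$ as in {\rm(c)}. The implication {\rm(b)}$\Rightarrow${\rm(c)} also holds for $p=1$.
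\end{theorem}

At linear growth, a velocity-dependent rate can overcome the force. To locate the transition, define
\begin{equation}\label{h}
h(w)=\begin{cases}
\dfrac{w-1/\lambda_2}{\gamma+\lambda_2},&w\le1/\lambda_2,\\[3mm]
\dfrac1{\gamma+\lambda_1}\bigg[w-\dfrac1{\lambda_1}+\Big(\dfrac1{\lambda_1}-\dfrac1{\lambda_2}\Big)\Big(\dfrac{1+\gamma/\lambda_2}{1+\gamma w}\Big)^{\lambda_1/\gamma}\bigg],&w>1/\lambda_2,
\end{cases}
\end{equation}
where the power is read as $\e^{-\lambda_1(w-1/\lambda_2)}$ if $\gamma=0$. For a radial $\varphi$ with finite second moment and any unit vector $\mathbf n$, put
\begin{equation}\label{astar}
D(a)=a\int h\big(\ip u{\mathbf n}/a\big)\,\varphi(\dd u)\quad(a>0),\qquad a_*=\inf\{a>0:D(a)<0\}.
\end{equation}
We shall see that $a_*=0$ if $\lambda_1=\lambda_2$, and that otherwise $a_*$ is the unique positive zero of $D$. The lower and upper radial slopes of $U$ are
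\[
a^-=\liminf_{|x|\to\infty}\frac{\ip{x}{\nabla U(x)}}{|x|},\qquad
a^+=\limsup_{|x|\to\infty}\frac{\ip{x}{\nabla U(x)}}{|x|}.
\]

\begin{theorem}\label{thm3}
Let $\varphi$ be radial with finite second moment, and let $U(x)\to\infty$ as $|x|\to\infty$.
\begin{itemize}
\item[(i)] If $a_*<a^-\le\infty$, the process is exponentially ergodic for every $J\in\J$ in each of the following cases, where $\delta$ denotes some positive number:
\begin{itemize}
\item[(a)] $\gamma>0$ and $\int\e^{\delta|u|^2}\varphi(\dd u)<\infty$;
\item[(b)] $\gamma>0$, $\nabla U$ is bounded and $\int\e^{\delta|u|}\varphi(\dd u)<\infty$;
\item[(c)] $\gamma=0$, $\nabla U$ is bounded, $\nabla^2U\to0$ at infinity and $\int\e^{\delta|u|^2}\varphi(\dd u)<\infty$.
\end{itemize}
\item[(ii)] Let $\nabla U$ be bounded. If $a^+\le a_*$, there is a $J\in\J$ for which the process is not weakly exponentially ergodic. If $a^+<a_*$, there is a smooth $J\in\J$ for which $\liminf_{t\to\infty}|X_t|/t>0$ almost surely, from every initial point.
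\end{itemize}
\end{theorem}

By Theorem \ref{thm2}, the moment conditions in cases (b) and (c) are necessary. Case (a) asks nothing of $U$ beyond $a^->a_*$. Its analogue without friction is false.

\begin{proposition}\label{stair}
Let $d=1$, $\gamma=0$ and $\varphi(\{0\})=0$. There is a smooth even potential of polynomial growth, with $xU'(x)\ge x^2$, such that the process is not weakly exponentially ergodic for any $J\in\J$.
\end{proposition}

\begin{example}
(1) Let $U(x)=1+\theta|x|^2$, $J\in\J$ and $\int|u|^\beta\varphi(\dd u)<\infty$ for some $\beta>0$. Then \eqref{erg} holds with $\W=(1+|x|^2+|v|^2)^{\beta/2}$ for all $\theta>0$ and $\gamma\ge0$. This removes both restrictions on $\theta$ in \cite[Example 1.2]{BW}. The non-convex potential $U(x)=1+(|x|^2-1)^2$ is covered as well, with $\W=H^{\beta/2}$.

(2) Let $U(x)=1+a\sqrt{1+|x|^2}$ with $a>0$, and let $\varphi$ be as in Theorem \ref{thm3}. The process is exponentially ergodic for all $J\in\J$ if and only if $a>a_*$ and $\varphi$ satisfies the moment condition in (b) when $\gamma>0$, or that in (c) when $\gamma=0$. For instance, take $d=1$, $\gamma=\lambda_1=1$, $\lambda_2=2$ and $\varphi=(\delta_{-1}+\delta_1)/2$. Then $h(\pm7/2)=\pm4/3$, so $a_*=2/7$.
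\end{example}

\subsection{Comments}
The closest earlier work is \cite{BW}, which is based on a coupling. Most other results on \eqref{gen} concern $\gamma=0$, constant $J$ and Gaussian $\varphi$. In that case, Bou-Rabee and Sanz-Serna \cite{BS} and Ca\~nizo, Cao, Evans and Yolda\c s \cite{CCEY} used Harris' theorem to obtain exponential convergence for potentials of at least quadratic growth. The latter paper gives algebraic rates for subquadratic potentials. Exponential decay in $L^2$ under a Poincar\'e inequality and regularity conditions is known from hypocoercivity \cite{Herau,DMS,ADNR}; see \cite{MW} for entropy decay and \cite{BE} for couplings of Andersen dynamics. We make three comments on the relation to these works.
\begin{itemize}
\item[(i)] Theorem \ref{thm1} follows the Harris route of \cite{BS,CCEY}. Since $\varphi$ may be singular, we obtain absolute continuity from the collision times. This idea is familiar from randomly switched flows \cite{BH,BLMZ} and from the zigzag process \cite{BRZ}.
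\item[(ii)] The main contributions are Theorems \ref{thm2} and \ref{thm3}. The $L^2$ and entropy results above use the Gibbs measure, which is not invariant here. We instead estimate a single flight between two collisions, uniformly over the admissible rates. The necessity arguments use the classical splitting and Kendall's renewal argument; see \cite[Chapters 5 and 15]{MT}. The drift created by a velocity-dependent rate is the mechanism of run-and-tumble models \cite{CRS,EY}, where it confines the particle. Here it acts against the potential, and \eqref{h} is the value function of the corresponding control problem.
\item[(iii)] Unlike \cite{BW}, we do not compute the rate $\lambda^*$. Theorem \ref{thm3} does not decide the case $a^-\le a_*<a^+$, and we do not know whether the Hessian condition in its case (c) can be dropped.
\end{itemize}

Section \ref{sec2} introduces the collision chain and proves a minorization. Section \ref{sec3} contains the proof of Theorem \ref{thm1}, together with one sufficient and one necessary criterion for exponential ergodicity. These are applied in Sections \ref{sec4} and \ref{sec5}.

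\section{Collision chain and minorization}\label{sec2}

The letters $c,C$ denote positive constants that may change from line to line. We write $(x_t,v_t)$ for the solution of $\dot x=v$, $\dot v=-\gamma v-\nabla U(x)$ started at $(x,u)$. With $I_t=\int_0^t|v_s|^2\dd s$ and $g(t)=\int_0^t\e^{-\gamma s}\dd s$, we have
\begin{gather}
U(x_t)-U(x)=\tfrac12|u|^2-\tfrac12|v_t|^2-\gamma I_t,\label{energy}\\
x_t=x+g(t)u-\int_0^tg(t-s)\nabla U(x_s)\,\dd s.\label{duh}
\end{gather}
In particular, $H$ does not increase along the flow, and the flow exists for all $t\ge0$. For $b>0$, the function $N_b(x)=\sqrt{b^2+|x|^2}$ satisfies
\[
|\nabla N_b|\le1,\qquad b^2N_b^{-3}\,\mathrm{Id}\le\nabla^2N_b\le N_b^{-1}\,\mathrm{Id}.
\]
Its derivative along the flow, $w_t=\ip{v_t}{\nabla N_b(x_t)}$, solves
\begin{equation}\label{radial}
\dot w_t=-\gamma w_t-\ip{\nabla N_b}{\nabla U}(x_t)+\ip{v_t}{\nabla^2N_b(x_t)v_t}.
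\end{equation}

Let $T_1<T_2<\cdots$ be the collision times, and put $\tau=T_1$ and $\xi_n=X_{T_n}$. We write $\PP_z$ and $\PP_\nu$ for the laws of the process started at $z$ and from $\nu$, and set
\[
\bP_x=\int\PP_{(x,u)}\,\varphi(\dd u).
\]
Under $\bP_x$, the letter $u$ denotes the initial velocity, and $\xi_0=x$. Given $(\xi_k,T_k)_{1\le k\le n}$, the process after $T_n$ has law $\bP_{\xi_n}$. Under $\PP_{(x,u)}$, the time $\tau$ has hazard rate $J(x_t,v_t)$, and $\xi_1=x_\tau$. For $J\in\J$, it follows that
\begin{equation}\label{tau}
\e^{-\lambda_2t}\le\PP_z(\tau>t)\le\e^{-\lambda_1t},\qquad
\lambda_1\e^{-\lambda_2t}\le\frac{\PP_z(\tau\in\dd t)}{\dd t}\le\lambda_2.
\end{equation}
In the rest of this section we only assume that $J$ and $1/J$ are locally bounded.

\begin{lemma}\label{spread}
For every $R>0$ there are $k\in\mathbb N$ and $\eta,r,c\in(0,1)$ such that, for $|x|\le R$,
\[
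\bP_x(\xi_k\in\dd y,\ T_k\in\dd t)\ge c\,\I_{\{|y-x|<r,\ |t-\eta|<r\}}\,\dd y\,\dd t.
\]
\end{lemma}

\begin{proof}
By $(\mathbf A)$, there are $u^1,\dots,u^k\in\supp\varphi$ whose convex hull contains $0$ in its interior. Hence the linear map $A\sigma=(\sum_i\sigma_iu^i,\sum_i\sigma_i)$ from $\R^k$ to $\R^{d+1}$ is onto, and $A\sigma^*=(0,1)$ for some $\sigma^*\in(0,1)^k$. Complete $A$ to an invertible linear map $\Lambda=(A,A')$ of $\R^k$. Let $\Sigma\subset(0,1)^k$ be a closed ball with centre $\sigma^*$ and radius $\varrho$.

Take $|x|\le R$, $\sigma\in\Sigma$ and velocities $u_i$ with $|u_i-u^i|<\eta$. Put $y_0=x$, and let $y_i$ be the position at time $\eta\sigma_i$ of the flow started at $(y_{i-1},u_i)$. Define
\[
\Psi(\sigma)=\Big(\eta^{-1}(y_k-x),\ \sum_i\sigma_i,\ A'\sigma\Big).
\]
The flow is $C^1$, and $\partial_tx_t=u$ and $\partial_xx_t=\mathrm{Id}$ at $t=0$. By the chain rule, $\Psi\to\Lambda$ in $C^1(\Sigma)$ as $\eta\to0$, uniformly in $x$ and the $u_i$. Fix $\eta$ so small that $\Lambda^{-1}\Psi-\mathrm{id}$ is $\frac12$-Lipschitz and bounded by $\varrho/2$ on $\Sigma$. Then $\Psi$ is injective and has uniformly bounded Jacobian. By the contraction principle, its image contains $\Lambda B(\sigma^*,\varrho/2)$, a fixed neighbourhood of $(0,1,A'\sigma^*)$. So the image under $\Psi$ of Lebesgue measure on $\Sigma$ dominates a fixed multiple of Lebesgue measure on this neighbourhood.

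All these trajectories stay in one compact set. On the set of parameters just described, the joint law of the first $k$ velocities and the first $k$ flight durations divided by $\eta$ is therefore at least $c\,\varphi^{\otimes k}\otimes\dd\sigma$. Integrating out the $u_i$ and the last $k-d-1$ coordinates of $\Psi$ proves the lemma.
\end{proof}

Iterating the lemma shows that, from any starting point, $(\xi_n)$ visits any given non-empty open set with positive probability.

\begin{proposition}\label{minor}
Let $R>0$. For every sufficiently large $t_*$ there are $c>0$ and a compactly supported probability measure $\nu$ such that
\[
P_{t_*}(z,\cdot)\ge c\,\PP_z(\tau\le R,\ |\xi_1|\le R)\,\nu\qquad\text{for all }z\in\R^{2d}.
\]
\end{proposition}

\begin{proof}
Take $k,\eta,r$ from Lemma \ref{spread} for the radius $R+1$, and put $n=\lfloor t_*/\eta\rfloor$. Condition on $(\xi_1,T_1)=(x,t)$ with $|x|\le R$ and $t\le R$. If $t_*$ is large, then $|x|/n<r/3$ and $|(t_*-t)/n-\eta|<r/3$. Consider the sets
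\[
B_j=(x,t)+\tfrac jn(-x,t_*-t)+\{(y,s):|y|<r/3,\ |s|<r/3\},\qquad0\le j\le n.
\]
By Lemma \ref{spread}, the $k$-step kernel of the chain $(\xi_i,T_i)$ from any point of $B_{j-1}$ dominates a fixed multiple of Lebesgue measure on $B_j$. Hence the conditional law of $(\xi_{kn+1},T_{kn+1})$ dominates $c$ times Lebesgue measure on $B_n$. Neither $c$ nor $B_n$ depends on $(x,t)$.

Choose $K$ with $\varphi(|u|\le K)>0$. We require in addition that $T_{kn+1}<t_*$, that the new velocity has norm at most $K$, and that no further collision occurs up to $t_*$. Given the first two requirements, the third has probability bounded below. The assertion follows, with $\nu$ the normalized image of $\dd y\,\dd s\,\varphi(\dd u)$ on $\{|y|<r/3,\ 0<s<r/3,\ |u|\le K\}$ under the map that runs the flow from $(y,u)$ for time $s$.
\end{proof}

\section{Proof of Theorem \ref{thm1} and two criteria}\label{sec3}

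We use Harris' theorem in the following form \cite{HM}. Let $P$ be a Markov kernel and $\W\ge1$ a finite measurable function with $P\W\le\kappa\W+b$, where $\kappa<1$. Suppose that $P(z,\cdot)\ge c\nu$ on $\{\W\le M\}$ for some $M>2b/(1-\kappa)$, some $c>0$ and some probability measure $\nu$. Then $P$ has a unique invariant probability measure $\mu$, and $\mu(\W)<\infty$. Moreover, there is a $\bar\kappa<1$ such that $\|\nu_1P^n-\nu_2P^n\|_\W\le C\bar\kappa^n\|\nu_1-\nu_2\|_\W$ for all probability measures $\nu_1,\nu_2$.

\begin{lemma}\label{harris}
Suppose that $J$ and $1/J$ are locally bounded and that the process is non-explosive. Let $\W\ge1$ be locally bounded and measurable, with $P_t\W\le\e^{-\eps t}\W+b$ for some $\eps,b>0$ and all $t\ge0$. Assume that for every $M$ there is an $R$ such that
\begin{equation}\label{level}
\inf_{\W(z)\le M}\PP_z(\tau\le R,\ |\xi_1|\le R)>0.
\end{equation}
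Then the process is $\W$-exponentially ergodic.
\end{lemma}

\begin{proof}
Take $M=5b$ and the corresponding $R$. Choose $t_*$ so large that $\e^{-\eps t_*}\le1/2$ and Proposition \ref{minor} applies. Harris' theorem then applies to $P_{t_*}$; let $\mu$ be its invariant probability measure. Each $\mu P_s$ is also $P_{t_*}$-invariant, so $\mu P_s=\mu$. Finally, $\|\sigma P_s\|_\W\le(1+b)\|\sigma\|_\W$ for all $s$, which extends the estimate from multiples of $t_*$ to all times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\sigma_n$ be the exit time of $Z$ from the ball of radius $n$. On this ball $J$ is bounded, and by $(\mathbf B)$ so is $J(x,v)\int\W(x,u)\varphi(\dd u)$. Dynkin's formula gives
\[
\EE_z\big[\e^{c_0(t\wedge\sigma_n)}\W(Z_{t\wedge\sigma_n})\big]\le\W(z)+C_0\e^{c_0t}/c_0.
\]
Hence $\PP_z(\sigma_n\le t)\to0$, and the process is non-explosive. Fatou's lemma yields $P_t\W\le\e^{-c_0t}\W+C_0/c_0$. The set $\{\W\le M\}$ is compact. Up to time $1$, the flow started in it stays in a compact set, on which $J$ is bounded below. This gives \eqref{level}, and Lemma \ref{harris} applies.
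\end{proof}

From now on, $J\in\J$ and $U(x)\to\infty$ as $|x|\to\infty$. The first criterion builds a Lyapunov function out of an estimate for one flight.

\begin{proposition}\label{suff}
Let $F:\R^d\to[0,\infty)$ be continuous and tend to infinity at infinity, and let $\delta>0$ and $\eps\in(0,\lambda_1)$. Suppose that the function
\[
x\mapsto\bE_x\exp\big(\eps\tau+\delta(F(\xi_1)-F(x))\big)
\]
is bounded, and is at most $1$ for large $|x|$. Then the process is $\W$-exponentially ergodic with $\W(z)=\EE_z\e^{\eps\tau+\delta F(\xi_1)}$.
\end{proposition}

\begin{proof}
By \eqref{energy} and \eqref{tau}, $\W$ is locally bounded. Put $Y_n=\e^{\eps T_n+\delta F(\xi_n)}$. By assumption there is a $b>0$ such that
\[
\EE_z\big[Y_{n+1}\mid(\xi_k,T_k)_{k\le n}\big]\le Y_n+b\,\e^{\eps T_n},\qquad n\ge1.
\]
The index $n_t=\min\{n:T_n>t\}$ is a stopping time, and the Markov property at time $t$ gives $\EE_zY_{n_t}=\e^{\eps t}P_t\W(z)$. Optional stopping and Fatou's lemma yield
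\[
\e^{\eps t}P_t\W(z)\le\EE_zY_1+b\,\EE_z\sum_{n\ge1}\e^{\eps T_n}\I_{\{T_n\le t\}}\le\W(z)+b\lambda_2\e^{\eps t}/\eps,
\]
because the collision intensity is at most $\lambda_2$. If $\W(z)\le M$, then $\PP_z(Y_1\le2M)\ge1/2$, which implies \eqref{level}. Now apply Lemma \ref{harris}.
\end{proof}

The second criterion says that weak exponential ergodicity makes long stays at high energy exponentially unlikely.

\begin{proposition}\label{nec}
If the process is weakly exponentially ergodic, there are a compactly supported probability measure $\nu$ and constants $C,\rho,E_0>0$ such that, for all $m,n\ge1$ and $t\ge0$,
\begin{equation}\label{stay}
\PP_\nu\big(T_m\le t,\ U(\xi_k)>E_0\text{ for }m<k\le m+n\big)\le C\e^{Ct-\rho n}.
\end{equation}
\end{proposition}

\begin{proof}
Choose a compactly supported Lipschitz function $f\ge0$ with $\mu(f)>0$. By Proposition \ref{minor}, after multiplying $f$ by a small constant, we have $P(z,\cdot)\ge2f(z)\nu$ for all $z$, where $P=P_{t_*}$ and $\nu$ has compact support. Put $Q(z,\cdot)=P(z,\cdot)-f(z)\nu$ and
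\[
q_n=\nu Q^n1,\qquad\pi_0=1,\qquad\pi_n=\nu P^{n-1}f\quad(n\ge1).
\]
The identity $P^n=Q^n+\sum_{k=1}^nP^{k-1}(P-Q)Q^{n-k}$ gives $\sum_{k=0}^n\pi_kq_{n-k}=1$. Thus, for $|\zeta|<1$,
\[
\sum_{n\ge0}q_n\zeta^n=\Big(\mu(f)+(1-\zeta)\sum_{n\ge0}\big(\pi_n-\mu(f)\big)\zeta^n\Big)^{-1}.
\]
Since $\pi_n\to\mu(f)>0$ exponentially fast, the right-hand side is analytic near $\zeta=1$. As $0\le q_n\le1$, Pringsheim's theorem shows that the series on the left has radius of convergence greater than $1$. So $q_n\le C\e^{-cn}$.

Let $E_0=\max_{\supp f}H$. We have $Q\ge P/2$, and $Q(z,\cdot)=P(z,\cdot)$ when $H(z)>E_0$. Consequently, for all $t,t'\ge0$,
\[
\PP_\nu\big(H(Z_s)>E_0\text{ for }t\le s<t'\big)\le2^{1+t/t_*}q_{\lfloor t'/t_*\rfloor}\le C\e^{Ct-ct'}.
\]
On $[T_{k-1},T_k)$ we have $H(Z_s)\ge U(\xi_k)$. So on the event in \eqref{stay}, $H(Z_s)>E_0$ for $t\le s<T_{m+n}$. Take $t'=n/(2\lambda_2)$. The number of collisions before $t'$ is stochastically dominated by a Poisson variable of mean $n/2$, whence $\PP_\nu(T_{m+n}<t')\le2^{-n}\e^{n/2}$. Since $\e^{1/2}<2$, this proves \eqref{stay}.
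\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

In this section $(\mathbf U_p)$ holds with $p\ge1$. Integration along rays shows that $U$ is comparable to $1+|x|^p$. Hence there is an $L\ge1$ such that, on $\R^d$,
\begin{gather}
|x|^p\le LU(x),\qquad\ip{x}{\nabla U(x)}\ge U(x)/L-L,\label{lower}\\
|\nabla U(x)|\le LU(x)^{1-1/p}.\label{upper}
\end{gather}
For $E\ge1$, define
\[
\big(S(E),\ell(E)\big)=\begin{cases}(\log E,\ E),&p\ge2,\\(E^{2/p-1},\ E^{2-2/p}),&1\le p<2.\end{cases}
\]
The function $S$ is increasing and concave, $S'\ell$ is a positive constant, $1\le\ell(E)\le E$, and $E^{1/p}\sqrt{\ell(E)}\le E$. We put $F=S\circ U$ and, under $\bP_x$, $\Delta=F(\xi_1)-F(x)$.

The first two lemmas are used for sufficiency.

\begin{lemma}\label{loss}
If $p>1$, there is a $c_1>0$ such that $\bP_x(\Delta\le-c_1)\ge c_1$ for large $|x|$.
\end{lemma}

\begin{proof}
Fix $K$ with $\varphi(|u|\le K)\ge1/2$. Let $|u|\le K$ and $E=U(x)\ge K^2$. Then $|v_t|^2\le3E$ and $|x_t|\le2LE^{1/p}$ for all $t$. We claim that, for a small fixed $\eta\in(0,1/12)$ and all large $E$, the set
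\[
A=\{t\in[0,1]:|v_t|^2\ge\eta\,\ell(E)\}
\]
has Lebesgue measure at least $\eta$.

Suppose not. Then $I_1\le4\eta E$. For small $\eta$, \eqref{energy} gives $U(x_t)\ge E/2$ on $[0,1]\setminus A$. Choose $t_1\in[0,\frac13]\setminus A$ and $t_2\in[\frac23,1]\setminus A$. The set $[t_1,t_2]\setminus A$ has measure at least $1/4$. Integrating the virial identity
\[
\frac{\dd}{\dd t}\big(\e^{\gamma t}\ip{x_t}{v_t}\big)=\e^{\gamma t}\big(|v_t|^2-\ip{x_t}{\nabla U(x_t)}\big)
\]
over $[t_1,t_2]$ and using \eqref{lower}, we obtain
\[
-4L\e^\gamma\sqrt\eta\,E\le\e^\gamma(4\eta E+L)-E/(8L).
\]
This is false for small $\eta$ and large $E$, and the claim follows.

Since $p>1$, we have $\ell(E)\to\infty$. For large $E$ and $t\in A$, \eqref{energy} therefore gives $U(x_t)\le E-\eta\ell(E)/4$. By concavity, $F(x_t)-F(x)\le-\eta S'(E)\ell(E)/4$, which is a negative constant. Finally, $\PP_{(x,u)}(\tau\in A)\ge\lambda_1\e^{-\lambda_2}\eta$ by \eqref{tau}.
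\end{proof}

\begin{lemma}\label{gain}
Let $G(x,u)=\sup_{t\ge0}(F(x_t)-F(x))$. Then $0\le G(x,u)\le C_1\psi(|u|)$, with $C_1=1$ if $p\ge2$. If $p>1$, then $G(x,u)\to0$ as $|x|\to\infty$ for each $u$.
\end{lemma}

\begin{proof}
With $E=U(x)$, \eqref{energy} gives $G\le S(E+|u|^2/2)-S(E)$. This proves the last assertion, since $S'(E)\to0$ when $p>1$. It also proves the bound when $p\ge2$ and, by subadditivity of $S$, when $p<2$ and $\gamma=0$.

Now let $p<2$ and $\gamma>0$. Put $M=\sup_tU(x_t)<\infty$ and $f=LM^{1-1/p}$. By \eqref{upper}, $|\nabla U(x_t)|\le f$, so $|v_t|\le|u|\e^{-\gamma t}+f/\gamma$. Let $t_0$ be the first $t\ge0$ with $|u|\e^{-\gamma t}\le f/\gamma$. Before $t_0$ we have $|v_t|\le2|u|\e^{-\gamma t}$, and hence $U(x_t)\le E+2f|u|/\gamma$ for $t\le t_0$. If $t_0=0$, then $|v_{t_0}|=|u|\le f/\gamma$. If $t_0>0$, then $|v_{t_0}|\le2f/\gamma\le2|u|$. In both cases $|v_{t_0}|^2/2\le2f|u|/\gamma$. Since $H$ does not increase after $t_0$,
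\[
M\le E+4LM^{1-1/p}|u|/\gamma.
\]
Dividing by $M^{1-1/p}\ge E^{1-1/p}$ gives $M^{1/p}\le E^{1/p}+4L|u|/\gamma$. Raising this to the power $2-p\in(0,1]$ yields $G\le(4L|u|/\gamma)^{2-p}$.
\end{proof}

For necessity, we show that $F$ decreases slowly along the chain, and that one collision can make it large.

\begin{lemma}\label{slow}
Let $\theta\in(0,1)$.
\begin{itemize}
\item[(i)] If $p\ge2$, there is an $\eta>0$ such that $\PP_z(U(\xi_1)\ge\eta H(z))\ge1-\theta$ for all $z$.
\item[(ii)] For every $p\ge1$, there is an $M>0$ such that $\bP_x(\Delta\ge-M)\ge1-\theta$ for large $|x|$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $K$ such that $\e^{-\lambda_1K}\le\theta/2$ and $\varphi(|u|>K)\le\theta/2$.

(i) We use a multiplier estimate of Morawetz type. Let $E=H(z)$. Along the flow, $|v_t|\le\sqrt{2E}$ and $|\nabla U(x_t)|\le LE^{1-1/p}$. Since $p\ge2$, integration of \eqref{radial} gives
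\begin{equation}\label{mor}
\int_0^K\ip{v_t}{\nabla^2N_b(x_t)v_t}\,\dd t\le CE^{1-1/p},
\end{equation}
with $C$ independent of $b$ and $z$. Also, $H(x_t,v_t)\ge\e^{-2\gamma K}E$ for $t\le K$. Let $\eta\le\e^{-2\gamma K}/2$ and $b=(L\eta E)^{1/p}$. At a time $t\le K$ with $U(x_t)<\eta E$, we have $|x_t|\le b$ and $|v_t|^2\ge\e^{-2\gamma K}E$. The integrand in \eqref{mor}, which is always non-negative, is then at least $\e^{-2\gamma K}E/(3b)$. So the set of these times has measure at most $C\eta^{1/p}$. By \eqref{tau},
\[
\PP_z(U(\xi_1)<\eta E)\le\theta/2+C\lambda_2\eta^{1/p},
\]
and it remains to take $\eta$ small.

(ii) For $p\ge2$, use (i) and $H(x,u)\ge U(x)$. Let $p<2$, $|u|\le K$, $t\le K$ and $E=U(x)\ge K^2$. Then $|\nabla U(x_t)|\le2L\sqrt{\ell(E)}$, so $|v_t|\le C\sqrt{\ell(E)}$ and $|U(x_t)-E|\le C\ell(E)$. Since $\ell(E)=o(E)$, for large $E$ we obtain $|F(x_t)-F(x)|\le CS'(E/2)\ell(E)$. The right-hand side is a constant.
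\end{proof}

\begin{lemma}\label{launch}
For every $R>0$ there are $c,C>0$ such that, for all large $r$,
\[
\inf_{|x|\le R}\bP_x\big(F(\xi_1)\ge c\,\psi(r)\big)\ge c\,\e^{-C\sqrt{\psi(r)}}\,\varphi(|u|\ge r).
\]
\end{lemma}

\begin{proof}
For $p\ge2$, this follows from Lemma \ref{slow}(i) with $\theta=1/2$. Let $p<2$, $|x|\le R$ and $|u|\ge r$. For large $r$ we have $H(x,u)\le|u|^2$. By \eqref{duh} and \eqref{upper},
\[
|x_t|\ge g(t)|u|-\tfrac12Lt^2|u|^{2-2/p}-R.
\]
If $\gamma>0$, put $t_r=1$. As $2-2/p<1$, we get $|x_t|\ge cr$ for $t\in[t_r,2t_r]$. If $\gamma=0$, put $t_r=r^{2/p-1}/(2L)$. Then $|x_t|\ge t|u|/2-R\ge cr^{2/p}$ for $t\in[t_r,2t_r]$.

In both cases $F(x_t)\ge c|x_t|^{2-p}\ge c\,\psi(r)$ on $[t_r,2t_r]$, and $1\le t_r\le\sqrt{\psi(r)}$. By \eqref{tau}, $\tau$ lies in this interval with probability at least $\lambda_1\e^{-2\lambda_2t_r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
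The implication (a)$\Rightarrow$(b) is immediate.

(c)$\Rightarrow$(a). Put $\delta'=\delta/C_1$ and let $0<\eps<\lambda_1$. We have $\Delta\le G$ and $G\ge0$. Hence, by \eqref{tau},
\[
\bE_x\e^{\eps\tau+\delta'\Delta}\le\frac{\lambda_1}{\lambda_1-\eps}\int\e^{\delta'G(x,u)}\varphi(\dd u)-(1-\e^{-\delta'c_1})\,\bP_x(\Delta\le-c_1).
\]
By Lemma \ref{gain}, the integral is bounded, and by dominated convergence it tends to $1$ as $|x|\to\infty$. By Lemma \ref{loss}, the upper limit of the right-hand side is less than $1$ if $\eps$ is small. So Proposition \ref{suff} applies.

If $p\ge2$, the resulting weight is $\W(z)=\EE_z[\e^{\eps\tau}U(\xi_1)^\delta]$. It is at most $CH^\delta$ by \eqref{energy}, and at least $cH^\delta$ by Lemma \ref{slow}(i).

(b)$\Rightarrow$(c), for $p\ge1$. Take $\nu,\rho,E_0$ from Proposition \ref{nec}. By Lemma \ref{slow}(ii), there are $M>0$ and $F_0>S(E_0)$ such that $\bP_x(\Delta\ge-M)\ge\e^{-\rho/2}$ whenever $F(x)\ge F_0$. Under $\PP_\nu$, the event $\{T_1\le1\}$ has positive probability, and on it $|\xi_1|\le R$ for some constant $R$. If $F(\xi_2)\ge F_0+nM$, then with conditional probability at least $\e^{-\rho n/2}$ we have $F(\xi_k)\ge F_0$ for $2\le k\le n+1$. So \eqref{stay}, with $m=t=1$, gives
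\[
\inf_{|x|\le R}\bP_x\big(F(\xi_1)\ge F_0+nM\big)\le C\e^{-\rho n/2}.
\]
Take $n=\lfloor(c\,\psi(r)-F_0)/M\rfloor$, with $c$ from Lemma \ref{launch}. For some $c'>0$ and all large $r$, we obtain
\[
\varphi(|u|\ge r)\le C\exp\big(C\sqrt{\psi(r)}-c'\psi(r)\big).
\]
This implies (c) for every $\delta<c'$.
\end{proof}

\begin{remark}
When $p\ge2$ or $\gamma=0$, the proof of (c)$\Rightarrow$(a) uses \eqref{lower} but not \eqref{upper}. In these cases the implication therefore holds under the one-sided condition $\ip{x}{\nabla U(x)}\ge c(|x|^p+U(x))-C$ with $p>1$, which is the type of hypothesis used in \cite{CCEY}.
\end{remark}

\section{Proofs of Theorem \ref{thm3} and Proposition \ref{stair}}\label{sec5}

We begin with the function $h$ in \eqref{h}. At $w=1/\lambda_2$, both of its branches vanish and have derivative $1/(\gamma+\lambda_2)$. Thus $h$ is $C^1$ and convex, and $1/(\gamma+\lambda_2)\le h'\le1/(\gamma+\lambda_1)$. For $a>0$, put $h_a(w)=ah(w/a)$. Direct differentiation gives
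\begin{equation}\label{hjb}
(a+\gamma w)h_a'(w)+\lambda_1h_a(w)^+-\lambda_2h_a(w)^-=w.
\end{equation}
By convexity, $\partial_ah_a(w)=h(w/a)-(w/a)h'(w/a)\le h(0)<0$. Hence $D$ is continuous and decreases strictly to $-\infty$. Moreover,
\[
D(0+)=\frac12\Big(\frac1{\gamma+\lambda_1}-\frac1{\gamma+\lambda_2}\Big)\int|\ip u{\mathbf n}|\,\varphi(\dd u).
\]
This proves the statements made after \eqref{astar}.

\begin{lemma}\label{verif}
Let $\tau$ have a deterministic hazard rate $j:[0,\infty)\to[\lambda_1,\lambda_2]$. Let $w$ be a $C^1$ function such that $w$ and $\dot w$ grow at most polynomially. Then
\[
\EE\int_0^\tau w_t\,\dd t=h_a(w_0)+\EE\int_0^\tau\big[h_a'(w_t)(\dot w_t+\gamma w_t+a)-\Gamma_t\big]\dd t,
\]
where $\Gamma_t=(j(t)-\lambda_1)h_a(w_t)^++(\lambda_2-j(t))h_a(w_t)^-\ge0$.
\end{lemma}

\begin{proof}
By \eqref{hjb},
\[
h_a'(w_t)\dot w_t-j(t)h_a(w_t)=h_a'(w_t)(\dot w_t+\gamma w_t+a)-w_t-\Gamma_t.
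\]
Multiply by $\PP(\tau>t)=\exp(-\int_0^tj(s)\dd s)$ and integrate over $[0,\infty)$. The left-hand side integrates to $-h_a(w_0)$.
\end{proof}

Let $y(t;w)=g(t)w-a\int_0^tg(s)\dd s$. This is the solution of $\ddot y=-\gamma\dot y-a$ with $y(0)=0$ and $\dot y(0)=w$. Applied to $\dot y$, Lemma \ref{verif} gives $\EE\,y(\tau;w)\le h_a(w)$. Therefore, for every $J\in\J$, every $x$ and every unit vector $\mathbf n$,
\begin{equation}\label{model}
\bE_x\,y(\tau;\ip u{\mathbf n})\le D(a).
\end{equation}
We next compare a true flight with this model.

\begin{lemma}\label{compare}
Let $0<a<a^-$ and $\eps>0$, and suppose that one of the cases {\rm(a)--(c)} of Theorem \ref{thm3} holds. Put $q=1$ in case {\rm(b)} and $q=2$ otherwise. There is a continuous $F\ge0$, tending to infinity at infinity, such that
\begin{equation}\label{crude}
F(x_t)-F(x)\le C(1+|u|^q+t)\qquad\text{for all }x,u,t.
\end{equation}
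Moreover, there are unit vectors $\mathbf n(x)$ and a bounded function $k(x)\ge1$ such that, for every $K>0$ and all sufficiently large $|x|$,
\begin{equation}\label{fine}
F(x_t)-F(x)\le k(x)\big[y(t;\ip u{\mathbf n(x)})+\eps(1+|u|^2)\big]\qquad\text{for }|u|\le K,\ t\le K.
\end{equation}
\end{lemma}

\begin{proof}
Below, $o(1)$ refers to $|x|\to\infty$ and is uniform in $|u|\le K$ and $t\le K$. In cases (a) and (b), take $k=1$ and $\mathbf n(x)=x/|x|$. Solving \eqref{radial} gives
\begin{equation}\label{exact}
N_b(x_t)-N_b(x)=y(t;w_0)+\int_0^tg(t-s)\big[a-\ip{\nabla N_b}{\nabla U}(x_s)+\ip{v_s}{\nabla^2N_b(x_s)v_s}\big]\dd s.
\end{equation}
Here $0\le g\le1/\gamma$ and $w_0=\ip u{\mathbf n(x)}+o(1)$. For fixed $b$, there are $C$ and $R$ such that $a-\ip{\nabla N_b}{\nabla U}\le C\I_{\{|\cdot|\le R\}}$.

\emph{Case} (a). Take $b=2/(\eps\gamma^2)$ and $F=N_b+\eps U$. By \eqref{energy},
\begin{equation}\label{fric}
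\eps\big(U(x_t)-U(x)\big)\le\eps|u|^2/2-\eps\gamma I_t.
\end{equation}
Together with $|x_t-x|\le\sqrt{tI_t}\le\eps\gamma I_t+t/(4\eps\gamma)$, this proves \eqref{crude}. Let $|x|>R$. If $|x_s|\le R$ for some $s\le t\le K$, then $(|x|-R)^2\le KI_t$. So in every case
\[
\int_0^t\I_{\{|x_s|\le R\}}\dd s\le\frac{K^2I_t}{(|x|-R)^2}.
\]
The integral in \eqref{exact} is therefore at most $\gamma^{-1}\big(CK^2(|x|-R)^{-2}+1/b\big)I_t$. For large $|x|$, this is at most $\eps\gamma I_t$. Adding \eqref{fric} gives \eqref{fine}.

\emph{Case} (b). Take $F=N_1$. By \eqref{duh}, $|x_t-x|\le(|u|+Ct)/\gamma$, which gives \eqref{crude}. For $|u|\le K$ and $s\le K$, both $|v_s|$ and $|x_s-x|$ are bounded. Hence the bracket in \eqref{exact} is at most $o(1)$, and \eqref{fine} follows.

\emph{Case} (c). Take $F=U/a$, so that \eqref{crude} follows from \eqref{energy}. Put $f=\nabla U(x)$; then $|f|\ge a$ for large $|x|$. On any ball of fixed radius about $x$, we have $\nabla U=f+o(1)$. By \eqref{duh},
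\[
U(x_t)-U(x)=t\ip fu-\tfrac12t^2|f|^2+o(1)\le|f|\,y\big(t;\ip u{f/|f|}\big)+o(1).
\]
So \eqref{fine} holds with $\mathbf n(x)=f/|f|$ and $k(x)=|f|/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}\,{\rm(i)}]
Choose $a\in(a_*,a^-)$ and then $\eps>0$ such that
\[
\kappa:=-D(a)-\eps\int(1+|u|^2)\,\varphi(\dd u)>0.
\]
Take $F$ from Lemma \ref{compare}. Let $Y$ and $\Theta$ be the right-hand sides of \eqref{crude} and \eqref{fine} at $t=\tau$. By \eqref{model}, $\bE_x\Theta\le-\kappa$. Also, $Y+|\Theta|\le C(1+|u|^2+\tau^2)$. By \eqref{tau}, we can therefore fix $K$ such that the event $\Omega=\{|u|\le K,\ \tau\le K\}$ satisfies $\bE_x[(Y+|\Theta|)\I_{\Omega^c}]\le\kappa/4$, uniformly in $x$. Set
\[
\Xi=\Theta\I_\Omega+Y\I_{\Omega^c}+\kappa\lambda_1\tau/4.
\]
Then $\bE_x\Xi\le-\kappa/2$ and $|\Xi|\le C(1+|u|^q+\tau)$. The moment assumption shows that $|\Xi|$ has an exponential moment bounded uniformly in $x$. Since $\e^s\le1+s+s^2\e^{|s|}$, for small $\delta'>0$ we get
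\[
\bE_x\e^{\delta'\Xi}\le1-\delta'\kappa/2+C\delta'^2\le1.
\]
For large $|x|$, Lemma \ref{compare} gives $F(\xi_1)-F(x)+\kappa\lambda_1\tau/4\le\Xi$. Thus Proposition \ref{suff} applies, with $\delta'$ and $\delta'\kappa\lambda_1/4$ in place of $\delta$ and $\eps$. The boundedness required there follows from \eqref{crude} when $\delta'$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}\,{\rm(ii)}]
Write $N=N_1$, $L=\sup|\nabla U|$ and $\mathfrak m(x)=\bE_x[N(\xi_1)-N(x)]$. By \eqref{duh},
\begin{equation}\label{step}
\sup_{t\le\tau}|x_t-x|\le|u|\tau+L\tau^2/2,
\end{equation}
and the right-hand side has a second moment bounded uniformly in $x$. Hence
\[
M_n=N(\xi_n)-N(\xi_0)-\sum_{k<n}\mathfrak m(\xi_k)
\]
is a $\bP_x$-martingale whose increments have variances bounded by a constant $C_2$. There is also a $c_2\in(0,1)$ such that
\begin{equation}\label{out}
\bP_x\big(\tau\le1,\ |\xi_1|\ge|x|+c_2\big)\ge c_2\qquad\text{for all }x.
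\end{equation}
Indeed, write $x=|x|\mathbf n$ with $|\mathbf n|=1$, and choose $c>0$ with $\varphi(\ip u{\mathbf n}\ge c)>0$. For such $u$, we have $|x_t|\ge|x|+cg(t)-Lt^2/2$. It suffices to let $\tau$ fall in a fixed interval $[t_1,2t_1]$ with $t_1$ small.

\emph{Choice of the rate.} Let $a>0$ satisfy $a\ge a^+$, and let $\eta\ge0$. Choose $\jmath:\R\to[\lambda_1,\lambda_2]$ equal to $\lambda_2$ on $(-\infty,a/\lambda_2]$ and to $\lambda_1$ on $(a/\lambda_2+\eta,\infty)$, and smooth if $\eta>0$. Set
\[
J(x,v)=\jmath\big(\ip v{\nabla N(x)}\big).
\]
We apply Lemma \ref{verif} to $w_t=\ip{v_t}{\nabla N(x_t)}$. Since $h_a$ changes sign at $a/\lambda_2$ and $h_a'\le1/\lambda_1$, we have $\Gamma_t\le\lambda_2\eta/\lambda_1$. By \eqref{radial}, $\dot w_t+\gamma w_t+a\ge-\omega(x_t)$, where $\omega=(\ip{\nabla N}{\nabla U}-a)^+$ is bounded and vanishes at infinity. Therefore
\[
\mathfrak m(x)\ge\int h_a\big(\ip u{\nabla N(x)}\big)\varphi(\dd u)-\frac1{\lambda_1}\int\!\!\int_0^\infty\e^{-\lambda_1t}\omega(x_t)\,\dd t\,\varphi(\dd u)-\frac{\lambda_2\eta}{\lambda_1^2}.
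\]
By radial symmetry and dominated convergence,
\begin{equation}\label{drift}
\liminf_{|x|\to\infty}\mathfrak m(x)\ge D(a)-\lambda_2\eta/\lambda_1^2.
\end{equation}

\emph{The case $a^+\le a_*$.} If $\lambda_1<\lambda_2$, take $a=a_*$ and $\eta=0$. If $\lambda_1=\lambda_2$, then $J$ does not depend on $a$, and we take $\eta=0$ and let $a\downarrow0$ in \eqref{drift}. In both cases $\liminf_{|x|\to\infty}\mathfrak m(x)\ge0$.

Suppose that the process is weakly exponentially ergodic, so that \eqref{stay} holds. Given $\theta>0$, choose $R$ such that $N(x)\ge R$ implies $\mathfrak m(x)\ge-\theta$ and $U(x)>E_0$. Put $m=1+\lceil(R+2\theta n)/c_2\rceil$. By \eqref{out},
\[
\PP_\nu\big(T_m\le m,\ N(\xi_m)\ge R+2\theta n\big)\ge(1-\e^{-\lambda_1})c_2^m.
\]
Start the chain at a point with $N\ge R+2\theta n$. By induction, it stays in $\{N\ge R\}$ for $n$ steps provided that $\max_{k\le n}|M_k|\le\theta n$. By Kolmogorov's inequality, this has probability at least $1-C_2/(\theta^2n)$, which exceeds $1/2$ for large $n$. Now \eqref{stay} with $t=m$ gives $c_2^m\le C\e^{Cm-\rho n}$. Taking logarithms and letting $n\to\infty$, we find
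\[
\rho\le2\theta\,(C-\log c_2)/c_2.
\]
The constants do not depend on $\theta$, so this is a contradiction for small $\theta$.

\emph{The case $a^+<a_*$.} Since $U\to\infty$, we have $a^+\ge0$. Take $a\in(a^+,a_*)$, so that $D(a)>0$, and take $\eta>0$ small. Then $J$ is smooth. By \eqref{drift}, there are $\kappa,R>0$ such that $\mathfrak m\ge2\kappa$ on $\{N\ge R\}$. For large $B$, the H\'ajek--R\'enyi inequality for martingales gives
\[
\bP_x\big(|M_n|\ge B+\kappa n\text{ for some }n\big)\le\sum_{n\ge1}\frac{C_2}{(B+\kappa n)^2}\le\frac12.
\]
If $N(x)\ge R+B$, then outside this event $N(\xi_n)\ge R+\kappa n$ for all $n$, by induction. Combining this with \eqref{out}, we see that the shift-invariant event $\mathcal E=\{\liminf_n N(\xi_n)/n\ge\kappa\}$ satisfies $\inf_x\bP_x(\mathcal E)>0$. By L\'evy's zero--one law, $\mathcal E$ has probability one from every initial point.

By \eqref{step} and the Borel--Cantelli lemma, $\sup_{T_n\le t\le T_{n+1}}|X_t-\xi_n|=o(n)$ almost surely. By \eqref{tau}, $\limsup_nT_n/n\le1/\lambda_1$ almost surely. Hence $\liminf_{t\to\infty}|X_t|/t\ge\kappa\lambda_1$.
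\end{proof}

The last proof uses a staircase potential. Without friction, a particle that falls from a step crosses the lower region too quickly to collide there, and lands on the opposite step.

\begin{proof}[Proof of Proposition \ref{stair}]
Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[0,\infty)$. Put
\[
U(x)=1+\frac{x^2}2+\sum_{n\ge2}n^6\chi\big(n^2(|x|-n)\big),\qquad A_n=\{x:0\le U(x)-U(n)\le n/4\}.
\]
Then $U$ is smooth, even and of polynomial growth. Moreover, $xU'(x)\ge x^2$, and $U'(x)=x$ on $[n,n+\frac12]$. We claim that
\begin{equation}\label{trap}
\inf_{x\in A_n}\bP_x(\xi_1\in A_n)\to1\qquad\text{as }n\to\infty.
\end{equation}

Fix $K\ge1$, and let $x\in A_n$ and $1/K\le|u|\le K$. For large $n$, the conserved quantity $b=H(x,u)-U(n)$ satisfies
\[
1/(2K^2)\le b\le n/4+K^2/2\le n/2.
\]
The orbit alternates between crossings of $(-n,n)$ and excursions in $\{n\le|x|\le n+\frac12\}$. All complete excursions have the same duration $t_e$, and for large $n$
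\[
2\sqrt{2b}/(n+1)\le t_e\le2\sqrt{2b}/n\le1.
\]
During a crossing, the speed is at least $1/K$, and it is at least $n^3$ where $|x_t|\le n-n^{-2}$. So a crossing lasts at most $4K/n^2\le4K^2t_e/n$. During an excursion, $x_t\notin A_n$ is possible only if $b>n/4$ and $|v_t|\le K$. If $b>n/4$, this lasts at most $2K/n\le3Kt_e/\sqrt n$.

The interval $[0,K]$ meets at most $3K/t_e$ crossings and at most $3K/t_e$ excursions. Hence $\{t\le K:x_t\notin A_n\}$ has measure at most $21K^3/\sqrt n$. By \eqref{tau},
\[
\limsup_{n\to\infty}\sup_{x\in A_n}\bP_x(\xi_1\notin A_n)\le\e^{-\lambda_1K}+\varphi\big(|u|\notin[1/K,K]\big).
\]
Letting $K\to\infty$ proves \eqref{trap}.

Suppose that the process is weakly exponentially ergodic, and take $\nu,\rho,E_0$ from Proposition \ref{nec}. Fix $n$ such that $U(n)>E_0$ and the infimum in \eqref{trap} is at least $\e^{-\rho/2}$. Since $A_n$ has non-empty interior, Lemma \ref{spread} provides $m$ and $t$ with $c:=\PP_\nu(T_m\le t,\ \xi_m\in A_n)>0$. Then \eqref{stay} gives $c\,\e^{-\rho k/2}\le C\e^{Ct-\rho k}$ for all $k\ge1$, which is impossible.
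\end{proof}

\begin{thebibliography}{99}

\bibitem{ADNR} C. Andrieu, A. Durmus, N. N\"usken and J. Roussel, Hypocoercivity of piecewise deterministic Markov process-Monte Carlo, \emph{Ann. Appl. Probab.} \textbf{31} (2021).

\bibitem{BH} Y. Bakhtin and T. Hurth, Invariant densities for dynamical systems with random switching, \emph{Nonlinearity} \textbf{25} (2012).

\bibitem{BW} J. Bao and J. Wang, Exponential ergodicity for damping Hamiltonian dynamics with state-dependent and non-local collisions, \emph{Bernoulli} \textbf{29} (2023). Statements are quoted from arXiv:2204.01372.

\bibitem{BLMZ} M. Bena\"im, S. Le Borgne, F. Malrieu and P.-A. Zitt, Qualitative properties of certain piecewise deterministic Markov processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{51} (2015).

\bibitem{BRZ} J. Bierkens, G. O. Roberts and P.-A. Zitt, Ergodicity of the zigzag process, \emph{Ann. Appl. Probab.} \textbf{29} (2019).

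\bibitem{BE} N. Bou-Rabee and A. Eberle, Couplings for Andersen dynamics, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{58} (2022).

\bibitem{BS} N. Bou-Rabee and J. M. Sanz-Serna, Randomized Hamiltonian Monte Carlo, \emph{Ann. Appl. Probab.} \textbf{27} (2017).

\bibitem{CRS} V. Calvez, G. Raoul and C. Schmeiser, Confinement by biased velocity jumps: aggregation of \emph{Escherichia coli}, \emph{Kinet. Relat. Models} \textbf{8} (2015).

\bibitem{CCEY} J. A. Ca\~nizo, C. Cao, J. Evans and H. Yolda\c s, Hypocoercivity of linear kinetic equations via Harris's theorem, \emph{Kinet. Relat. Models} \textbf{13} (2020).

\bibitem{Davis} M. H. A. Davis, Piecewise-deterministic Markov processes: a general class of non-diffusion stochastic models, \emph{J. Roy. Statist. Soc. Ser. B} \textbf{46} (1984).

\bibitem{DMS} J. Dolbeault, C. Mouhot and C. Schmeiser, Hypocoercivity for linear kinetic equations conserving mass, \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015).

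\bibitem{EY} J. Evans and H. Yolda\c s, On the asymptotic behaviour of a run and tumble equation for bacterial chemotaxis, arXiv:2103.16524.

\bibitem{HM} M. Hairer and J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011; arXiv:0810.2777.

\bibitem{Herau} F. H\'erau, Hypocoercivity and exponential time decay for the linear inhomogeneous relaxation Boltzmann equation, \emph{Asymptot. Anal.} \textbf{46} (2006).

\bibitem{MT} S. P. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed., Cambridge University Press, 2009.

\bibitem{MW} P. Monmarch\'e and L. Wang, On the entropic convergence for piecewise deterministic samplers: speedup and obstruction, arXiv:2606.26086.

\end{thebibliography}

\end{document}
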